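# A Mackey formula for geometric Eisenstein series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Mackey formula for Eisenstein series and constant term functors on the full stack of $G$-bundles on a curve. It holds for every split reductive group, every pair of parabolic subgroups, every level structure, and all the usual constructible sheaf theories. This answers a question of Bu and Hennecart, who treated the semistable locus. The Tate twist in their formula is replaced by an intertwining functor. In the unramified $\ell$-adic case we compute this functor, up to extensions, in terms of the Langlands dual group, and obtain a geometric Gindikin–Karpelevich formula for any two associate parabolic subgroups. As an application, we decompose the automorphic category by cuspidal support.

## 1 Introduction

Two formulas of Langlands describe the constant terms of Eisenstein series. The first has the shape
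$$\mathrm{CT}_Q\circ \mathrm{Eis}_P=\sum_w \mathrm{Eis}\circ M_w\circ \mathrm{CT},$$
where $w$ runs over the relative positions of the parabolic subgroups $P,Q$, and $M_w$ is an intertwining operator; see [MW, II.1.7]. The second is the Gindikin–Karpelevich formula. It evaluates $M_w$ on unramified vectors as a quotient $L(s,\check{\mathfrak n}_w)/L(s+1,\check{\mathfrak n}_w)$ of $L$-functions attached to the dual group [Lan].

In the geometric Langlands programme, $\mathrm{Eis}$ and $\mathrm{CT}$ become functors between categories of sheaves on stacks of bundles on a curve $C$ [BG1, DG]. Bu and Hennecart [BH] proved a Mackey formula for smooth stacks with good or adequate moduli spaces, in which a Tate twist plays the role of $M_w$. Their result covers the semistable locus of $\mathrm{Bun}_G$. They ask for a formula on the whole stack, and anticipate that a more complicated twist will be needed [BH, §§1 and 5.2].

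In this paper we prove such a formula and compute the twist.

**Theorem (Theorem 4.4).** *Let $G$ be a split reductive group, with parabolic subgroups $P,Q$. Consider the stack of $G$-bundles on $C$ with an arbitrary level structure, and a sheaf theory satisfying Assumption 2.1. Then $\mathrm{CT}_Q\circ\mathrm{Eis}_P$ has a locally finite filtration, indexed by $(W_Q\backslash W/W_P)\times\mathbb N$, with graded pieces*
$$\mathrm{gr}_{w,n}\simeq \mathrm{Eis}_{Q_w}^{Q}\circ M^n_{P_w,Q_w}\circ \mathrm{CT}_{P_w}^{wPw^{-1}}\circ w_* .$$

Here $P_w\subset wPw^{-1}$ and $Q_w\subset Q$ are parabolic subgroups with a common Levi subgroup, and $M=\bigoplus_n M^n$ is the intertwining functor of Definition 4.2.

**Theorem (Theorem 5.2).** *Consider $\overline{\mathbb Q}_\ell$-sheaves over a finite or algebraically closed field, without level structure. Let $P,P'$ have a common Levi subgroup. Up to an explicit Tate twist, $M_{P,P'}$ has a filtration with associated graded*
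$$\bigoplus_{i,j\ge 0}\Lambda^i(\mathsf H)\circ\mathrm{Sym}^j(\mathsf H)\,(i)[i],$$
*where $\mathsf H$ is the Hecke functor of the representation $\check{\mathfrak u}_P\cap\check{\mathfrak u}^-_{P'}$, followed by cohomology along $C$.*

The symmetric powers categorify $L(s)$, and the exterior powers categorify $L(s+1)^{-1}$. From the first theorem we also deduce a decomposition of the category of sheaves on $\mathrm{Bun}_G$ by cuspidal support (Theorem 4.7).

As in [BH], we stratify a Steinberg stack, but two new problems appear. First, the relative position of two parabolic reductions varies along the curve. We therefore stratify by the generic position and by the degree $n$ of a defect divisor (Theorem 3.4). Second, a stratum is no longer a fibration with contractible fibres over the stack that computes the right-hand side. We show that the direct image of its constant sheaf nevertheless descends (Proposition 4.3). For this we reglue all bundles at an auxiliary point, which preserves the direct image and makes the relevant groups $H^1$ vanish. The same proposition gives a composition law for intertwining functors, and reduces the second theorem to $\mathrm{SL}_2$.

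We now describe the closest earlier work. Stratifying by generic relative position is a standard device. It is used for Borel subgroups in [BG2], and for enhanced functors on unramified D-modules in [BC]. Regluing at an auxiliary point is familiar from Whittaker categories [FGV], and the reduction to rank one follows Gindikin and Karpelevich. For opposite parabolic subgroups, the kernel of $M$ is the cohomology of the open Zastava spaces of [BFGM]. For Borel subgroups this cohomology is studied in [Ra, Sch], and the rank one case of our computation is known. Færgeman and Hayash [FH] prove a related Koszul duality for parabolic Eisenstein series of D-modules, and Chaban [Ch] studies the constant term of the mirabolic Eisenstein series of $\mathrm{GL}_n$. A spectral Mackey formula in the local Langlands setting appears in [HM], and [KSSY] interprets Langlands' formula through perverse sheaves on a hyperplane arrangement. To our knowledge, the two theorems above are new for general parabolic subgroups, and the first is new in the presence of level structure. The proofs use no Langlands equivalence.

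We do not determine the extensions in these filtrations. In the ramified case, we do not compute the intertwining functors in terms of the dual group.

## 2 Background

### 2.1 Sheaf theories

Let $k$ be a field. All stacks are algebraic and locally of finite type over $k$, with affine stabilizers.

**Assumption 2.1.** We fix a six-functor formalism $\mathcal D$ on such stacks, with values in presentable stable $\infty$-categories and with $f_!$ defined for all morphisms. We assume:

1. $\mathcal D$ satisfies smooth descent.
2. Pullback along $\mathbb A^1\times\mathcal X\to\mathcal X$ is fully faithful.
3. If $f$ is smooth of relative dimension $d$, then $f^!\simeq f^*\langle d\rangle$. Here $\langle1\rangle$ is the tensor product with a fixed invertible object of $\mathcal D(\operatorname{Spec}k)$.
4. For an open immersion $j$ with closed complement $i$, there is an exact triangle $j_!j^*\to\mathrm{id}\to i_!i^*$.

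Examples are constructible sheaves, mixed Hodge modules, $\ell$-adic sheaves and holonomic D-modules, in the ind-completed versions of [BH, §2.2]. These extend to non-quasi-compact stacks by taking the limit over quasi-compact open substacks. The functor $f_!$ is then a colimit over the quasi-compact open substacks of the source. We write $\mathbb 1$ for the unit object, and allow twists by locally constant functions.

**Definition 2.2 (Acyclic morphisms).** A smooth morphism $f$ of relative dimension $d$ is *acyclic* if $f^*$ is fully faithful and remains so after any base change. Its left adjoint $f_\sharp=f_!\langle d\rangle$ then satisfies $f_\sharp f^*\simeq\mathrm{id}$. An object $\mathcal A$ *descends* along $f$ if it lies in the essential image of $f^*$. In that case $\mathcal A\simeq f^*f_\sharp\mathcal A$.

By descent, both notions are smooth-local on the target. Affine space bundles are acyclic. A vector bundle stack $f\colon[E^1/E^0]\to S$ is acyclic, since it has the acyclic cover $E^1$. If $E^1=0$, then every object descends along $f$: pullback along the zero section is fully faithful and left inverse to $f^*$.

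**Definition 2.3 (Stratifications).** Let $I$ be a well-ordered set. A *stratification* of $\mathcal Z$ is a partition into locally closed substacks $(\mathcal Z_i)_{i\in I}$ such that each union $\bigcup_{j\le i}\mathcal Z_j$ is open. A *filtration* of an object $\mathcal A$ is a diagram $(\mathcal A_{\le i})$ with colimit $\mathcal A$. Its graded pieces are the cones of $\operatorname{colim}_{j<i}\mathcal A_{\le j}\to\mathcal A_{\le i}$.

By Assumption 2.1, a stratification gives a filtration of $\mathbb 1_{\mathcal Z}$ whose graded pieces are the extensions by zero of the objects $\mathbb 1_{\mathcal Z_i}$.

### 2.2 Bundles with level structure

Let $C$ be a geometrically connected smooth projective curve of genus $g$ over $k$. Let $G$ be a connected reductive group with a split maximal torus $T$ and Weyl group $W$. All parabolic subgroups contain $T$. For such a subgroup $P$, we write $U_P$ for its unipotent radical, $L_P\supset T$ for its Levi subgroup, $W_P$ for the Weyl group of $L_P$, and $\rho_P$ for the half-sum of the roots of $U_P$. For a bundle $F$ and a character $\eta$, we write $\eta(F)$ for the associated line bundle and $\deg_\eta F$ for its degree. We extend $\deg_\eta$ linearly to rational characters.

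**Definition 2.4 (Level structures).** Fix an effective divisor $N\subset C$, possibly zero. For a group $A$, let $A_N$ be the Weil restriction of $A\times N$ to $k$. Fix a smooth closed subgroup $\Gamma\subset G_N$. For parabolic subgroups $P\subset R$, put
$$\mathcal X_P^R=\mathrm{Bun}_{P/U_R}\underset{\mathrm B(P/U_R)_N}{\times}P_N\backslash G_N/\Gamma,\qquad \mathcal X_P=\mathcal X_P^P,\qquad \mathcal X=\mathcal X_G .$$

Thus $\mathcal X$ classifies $G$-bundles with a reduction to $\Gamma$ along $N$. If $N=0$, then $\mathcal X_P=\mathrm{Bun}_{L_P}$. In general we have morphisms
$$\mathcal X_P\xleftarrow{\ q\ }\mathcal X_P^R\xrightarrow{\ p\ }\mathcal X_R ,$$
and $p$ is the base change of $\mathrm{Bun}_{P/U_R}\to\mathrm{Bun}_{L_R}$. For $P\subset R\subset R'$ this gives
$$\mathcal X_P^{R'}\simeq\mathcal X_P^R\times_{\mathcal X_R}\mathcal X_R^{R'}.\tag{2.1}$$

The group $U_P/U_R$ has a filtration by normal subgroups of $P/U_R$ whose quotients are representations $E$ of $L_P$. Accordingly, $q$ is a composite of morphisms which, locally on the target, are the vector bundle stacks of the complexes
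$$R\Gamma(C,E_F(-N))[1].\tag{2.2}$$
Here $F$ is the underlying $L_P$-bundle, and local sections exist because $H^2$ vanishes on a curve. So $q$ is acyclic of relative dimension $d_P-d_R$, where
$$d_P=(g-1+\deg N)\dim U_P-2\deg_{\rho_P}F .$$

**Definition 2.5 (Eisenstein series and constant terms).** We set
$$\mathrm{Eis}_P^R=p_!\,q^*,\qquad \mathrm{CT}_P^R=q_\sharp\,p^*,$$
and omit $R$ when $R=G$. These functors are transitive, by (2.1). Our $\mathrm{CT}$ is the restriction functor of [BH] twisted by $\langle d_P-d_R\rangle$.

### 2.3 Relative positions

For parabolic subgroups $P,Q$, consider the stack and its dense open substack
$$Y_{P,Q}=Q\backslash\overline{QP}/P\ \supset\ Y^\circ_{P,Q}=Q\backslash QP/P\simeq \mathrm B(P\cap Q).$$

Let $\mathcal P(K)$ be the set of parabolic subgroups with Levi subgroup $K$. For $P,P'\in\mathcal P(K)$, let $\Phi(P,P')$ be the set of roots of $U_P$ that are not roots of $U_{P'}$. A triple $(P,P',P'')$ is *aligned* if $\Phi(P,P'')=\Phi(P,P')\sqcup\Phi(P',P'')$.

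The set $\mathcal P(K)$ is the set of chambers of a hyperplane arrangement. Two *adjacent* elements generate a parabolic subgroup $R$, and their images in $L_R$ are opposite maximal parabolic subgroups. Any $P,P'$ are joined by a *minimal gallery*. This is a sequence from $P$ to $P'$ in which any two consecutive terms are adjacent and form an aligned triple with $P$ in first position.

**Definition 2.6.** For arbitrary parabolic subgroups $P,Q$, put
$$J=P\cap Q,\qquad K=L_P\cap L_Q,\qquad P_1=JU_P,\qquad Q_1=JU_Q .$$
Then $P_1,Q_1\in\mathcal P(K)$ and $P_1\cap Q_1=J$. Choose cocharacters $\lambda,\mu$ of $T$ whose attracting subgroups are $P,Q$. We will use the following sets of roots:
$$\begin{aligned}
\Phi(P_1,Q_1)&:\quad \langle\alpha,\lambda\rangle>0>\langle\alpha,\mu\rangle,\\
U_{P_1}/U_P&:\quad \langle\alpha,\lambda\rangle=0<\langle\alpha,\mu\rangle,\\
U_{Q_1}/U_Q&:\quad \langle\alpha,\mu\rangle=0<\langle\alpha,\lambda\rangle.
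\end{aligned}\tag{2.3}$$

**Lemma 2.7.** *The following morphisms are projective, and are isomorphisms over the open substacks $Y^\circ$ of their targets:*

1. *$Y_{P_1,Q_1}\to Y_{P,Q}$, for any $P,Q$;*
2. *the multiplication $Y_{P,P'}\times_{\mathrm BP'}Y_{P',P''}\to Y_{P,P''}$, for an aligned triple.*

*The preimages of $Y^\circ$ are $Y^\circ_{P_1,Q_1}$ and $Y^\circ_{P,P'}\times_{\mathrm BP'}Y^\circ_{P',P''}$, respectively.*

*Proof.* The sources are integral. They are closed in bundles over the targets, with fibres $P/P_1\times Q/Q_1$ and $G/P'$ respectively. A section of a separated morphism is a closed immersion. It therefore suffices to show that the stated open substacks map isomorphically to $Y^\circ$.

In the first case, both are $\mathrm BJ$. In the second, alignment implies that every root of $U_{P'}$ is a root of $U_P$ or of $U_{P''}$, and that every root common to $U_P$ and $U_{P''}$ is a root of $U_{P'}$. Hence $P'=(P''\cap P')(P'\cap P)$ and $P\cap P''\subset P'$. The open substack is therefore
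$$(P''\cap P')\backslash P'/(P'\cap P)\simeq\mathrm B(P\cap P'').\qquad\square$$

A character $\chi$ of $K$ is *positive* for $(P,P')$ if $\langle\chi,\alpha^\vee\rangle>0$ for all $\alpha\in\Phi(P,P')$.

**Lemma 2.8.** *If $\chi$ is positive, then the function $f(p'p)=\chi(p')\chi(p)$ on $P'P$ extends to a regular function $f_{P,P'}$ on $\overline{P'P}$, whose non-vanishing locus is $P'P$. For an aligned triple, $f_{P,P''}$ pulls back under multiplication to $f_{P',P''}\,f_{P,P'}$.*

*Proof.* If $P,P'$ are adjacent, then $\overline{P'P}=R$. The function $f$ is the highest weight matrix coefficient of the Weyl module of $L_R$ with highest weight $\chi$. The Bruhat decomposition shows that it vanishes exactly outside $P'P$.

In general, we use induction along a minimal gallery. The product $f_{P',P''}f_{P,P'}$ is a regular function on $\overline{P''P'}\times^{P'}\overline{P'P}$. This variety is proper and birational over $\overline{P''P}$, which is normal because Schubert varieties are normal [RR]. So the product descends, and Lemma 2.7 identifies its non-vanishing locus. The last assertion holds on a dense open subset. $\square$

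## 3 The Steinberg stack

### 3.1 Definitions

For a stack $Y$ with an open substack $Y^\circ$, let $\mathrm{Map}^\circ(C,Y)$ classify the morphisms $C\times S\to Y$ for which the preimage of $Y^\circ$ meets every fibre over $S$.

**Definition 3.1 (Steinberg stack).** We put
$$\mathcal St_{P,Q}=\mathcal X_P^G\times_{\mathcal X}\mathcal X_Q^G\simeq\mathrm{Map}(C,Q\backslash G/P)\times_{\mathrm BG_N}\mathrm B\Gamma .$$
It contains the locally closed substack
$$\mathcal Z_{P,Q}=\mathrm{Map}^\circ(C,Y_{P,Q})\times_{\mathrm BG_N}\mathrm B\Gamma .$$

**Definition 3.2 (Defect).** Let $P,P'\in\mathcal P(K)$, and let $\chi$ be positive. A point of $\mathcal Z_{P,P'}$ has a $P$-bundle and a $P'$-bundle, which induce $K$-bundles $F$ and $F'$. By Lemma 2.8, the function $f_{P,P'}$ gives a map $\chi(F)\to\chi(F')$ that is non-zero on every fibre. Its zero locus is a relative effective Cartier divisor $D$, the *defect*.

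Outside $D$, the curve maps to $\mathrm B(P\cap P')$, and this gives an isomorphism $\beta\colon F\simeq F'$ there. Let $\mathcal Z^n_{P,P'}$ be the open and closed substack where
$$\deg D=\deg_\chi F'-\deg_\chi F=n .$$

### 3.2 The Bruhat stratification

**Lemma 3.3.** *Let $Y'\to Y$ be a projective morphism that is an isomorphism over $Y^\circ$, with a relatively ample line bundle $\mathcal L$. Let $\mathcal M_d\subset\mathrm{Map}^\circ(C,Y')$ be the locus where $\mathcal L$ has degree $d$.*

*Then the morphisms $\mathcal M_d\to\mathrm{Map}^\circ(C,Y)$ are locally closed immersions whose images form a partition. The union of the images for $d\ge d_0$ is open, and a quasi-compact substack meets only finitely many of the images.*

*Proof.* We base change to a scheme $S$ of finite type. Then $\mathcal M_d$ becomes the scheme $S_d$ of sections of degree $d$ of a projective morphism $Y'_S\to C\times S$. It is quasi-projective over $S$ [Gr]. Any two sections agree on the preimage of $Y^\circ$, which is schematically dense after every base change. So $S_d\to S$ is a monomorphism.

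Over each point of $S$ there is exactly one section, by the valuative criterion on the curve. The images of the $S_d$ are thus constructible and partition $S$. By compactness of the constructible topology, only finitely many are non-empty.

Let $\operatorname{Spec}O\to S$ be a morphism from a discrete valuation ring, with generic degree $d$ and special degree $d'$. Let $\Sigma$ be the closure of the graph of the generic section. It is flat over $O$, and $\Sigma\to C_O$ is an isomorphism over the preimage of $Y^\circ$. As a cycle, its special fibre is the graph of the special section plus an effective sum of curves contracted in $C_O$. Hence $d'\le d$.

If $d'=d$, then no curve is contracted. The morphism $\Sigma\to C_O$ is then finite and birational, so it is an isomorphism, and the section extends over $O$.

The inequality shows that the constructible set $S_{\ge d}$ is stable under generization, hence open. The case of equality shows that $S_d\to S_{\ge d}$ is proper, hence a closed immersion. $\square$

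Choose representatives $w$ for $W_Q\backslash W/W_P$. Order them so that $QwP$ precedes the other double cosets in its closure. Let $P_w,Q_w$ be the subgroups that Definition 2.6 attaches to the pair $(wPw^{-1},Q)$. A lift of $w$ identifies the correspondences to $\mathcal X$ defined by $P$ and by $wPw^{-1}$. We write $w_*$ for the resulting equivalence $\mathcal D(\mathcal X_P)\simeq\mathcal D(\mathcal X_{wPw^{-1}})$.

Fix a $W$-invariant positive definite integral form on the cocharacter lattice of $T$, and let $\lambda^*$ be the character dual to a cocharacter $\lambda$. By (2.3), the character
$$\chi_w=(w\lambda)^*-\mu^*$$
of the common Levi subgroup is positive for $(P_w,Q_w)$. We use it to define the defect.

**Theorem 3.4 (Bruhat stratification).** *The natural morphisms $\mathcal Z^n_{P_w,Q_w}\to\mathcal St_{P,Q}$ form a stratification, for the lexicographic order on the pairs $(w,n)$. A quasi-compact open substack meets only finitely many strata.*

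*Proof.* It is an open condition that the generic point of $C$ maps to a given open substack of $Q\backslash G/P$. So $\mathcal St_{P,Q}$ is stratified by the substacks $\mathcal Z_{wPw^{-1},Q}$. After conjugating $P$, it remains to stratify $\mathcal Z_{P,Q}$.

We apply Lemma 3.3 to the first morphism in Lemma 2.7. For a character $\eta$ of $K$, the line bundle $\eta(F)$ is ample on $P/P_1$ exactly when $\langle\eta,\alpha^\vee\rangle<0$ for all roots $\alpha$ of $U_{P_1}/U_P$. The same criterion holds for $Q/Q_1$. By (2.3), with $\chi=\lambda^*-\mu^*$, the line bundle $\chi(F)\otimes\chi(F')^{-1}$ is relatively ample. Its degree is $-n$, and the theorem follows. $\square$

## 4 The Mackey formula

### 4.1 Intertwining functors

**Definition 4.1 (Hecke stacks).** Let $\mathrm{Div}$ be the scheme of effective divisors on $C$. Let $\mathrm{Hk}_K$ classify tuples $(F,F',D,\beta)$, where $F,F'$ are $K$-bundles, $D\in\mathrm{Div}$, and $\beta\colon F\simeq F'$ is an isomorphism outside $D$. For $P,P'\in\mathcal P(K)$, put
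$$\mathcal H_{P,P'}=\mathcal X_P\times_{\mathrm{Bun}_K}\mathrm{Hk}_K\times_{\mathrm{Bun}_K}\mathcal X_{P'},$$
with projections $h,h'$ to $\mathcal X_P,\mathcal X_{P'}$. An object $\mathcal A$ on this stack defines the functor
$$\mathsf H(\mathcal A)=h'_!\bigl(\mathcal A\otimes h^*(-)\bigr).$$
Composing the isomorphisms and adding the divisors defines a convolution $\star$, and $\mathsf H(\mathcal A'\star\mathcal A)\simeq\mathsf H(\mathcal A')\circ\mathsf H(\mathcal A)$.

The stack $\mathrm{Hk}_K$ is ind-algebraic. We always replace it by the closed algebraic substack on which $\beta^{\pm1}$ has poles bounded by $eD$ in a faithful representation, for a sufficiently large $e$. The morphism $\mathcal Z_{P,P'}\to\mathrm{Hk}_K$ of Definition 3.2 factors through such a substack. Indeed, any regular function on $P'P$ extends to $\overline{P'P}$ after multiplication by a power of $f_{P,P'}$.

**Definition 4.2 (Intertwining functors).** Let $P,P'\in\mathcal P(K)$, and let $\chi$ be positive. Let $z\colon\mathcal Z_{P,P'}\to\mathcal H_{P,P'}$ be the natural morphism. We define
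$$\mathcal K_{P,P'}=z_!\mathbb 1\,\langle d_{P'}\rangle,\qquad M_{P,P'}=\mathsf H(\mathcal K_{P,P'})\colon\mathcal D(\mathcal X_P)\to\mathcal D(\mathcal X_{P'}).$$
A superscript $n$ denotes the direct summand where $\deg D=n$.

Up to a twist, $M_{P,P'}$ is pullback and pushforward along $\mathcal Z_{P,P'}$. Only its grading depends on $\chi$.

### 4.2 The Mackey formula

Take $P,Q$ and the notation of Definition 2.6, and let $\chi$ be any positive character for $(P_1,Q_1)$. Put $\mathcal Z=\mathcal Z_{P_1,Q_1}$ and $\mathcal H=\mathcal H_{P_1,Q_1}$. The morphism $z$ factors as
$$\mathcal Z\xrightarrow{\ r\ }\mathcal H^+=\mathcal X_{P_1}^P\times_{\mathcal X_{P_1}}\mathcal H\times_{\mathcal X_{Q_1}}\mathcal X_{Q_1}^Q\xrightarrow{\ \pi\ }\mathcal H .$$

**Proposition 4.3 (Descent).** *There is an isomorphism*
$$r_!\mathbb 1\simeq\pi^*\mathcal K_{P_1,Q_1}\langle d_{P_1}-d_P-d_Q\rangle .$$

*Proof.* The morphism $\pi$ is acyclic of relative dimension $d_{P_1}-d_P+d_{Q_1}-d_Q$. So the right-hand side is $\pi^*\pi_\sharp r_!\mathbb 1$, and we must show that $r_!\mathbb 1$ descends along $\pi$. This can be checked locally on $\mathcal H$, and after finite separable extensions of $k$.

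Fix a point $x\in C(k)$ outside $N$, a uniformizer $t$ at $x$, and an integer $m>0$. We restrict all three stacks to the open locus where $x\notin D$.

*Step 1: regluing at $x$.* Outside $D\cup N$, the data classified by $\mathcal Z$, $\mathcal H^+$ and $\mathcal H$ amount to a single bundle. Its structure group $A$ is, respectively,
$$J,\qquad \bar J=J/(U_P\cap U_Q)\simeq (P_1/U_P)\times_K(Q_1/U_Q),\qquad K .$$
The morphisms $r$ and $\pi$ are induced there by the quotient maps $J\to\bar J\to K$.

The cocharacter $\nu=\lambda+\mu$ is central in $K$, and has positive weights on the unipotent radical of $J$. So in each of the three cases, the element $a=\nu(t)^m$ satisfies
$$a\,A[[t]]\,a^{-1}\subset A[[t]].$$
Locally on the base, choose a section $s$ of the $A$-bundle on the formal disc at $x$. Use Beauville–Laszlo gluing to form the new bundle that agrees with the old one outside $x$, and for which $sa^{-1}$ is a section on the disc. The inclusion above shows that the result is independent of $s$.

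This defines endomorphisms $\tau$ of $\mathcal Z$, $\mathcal H^+$ and $\mathcal H$, which commute with $r$ and $\pi$. They do not change the data near $D\cup N$.

*Step 2: invariance.* Consider a point of one of the three stacks, with a section $s'$ on the disc. Its preimages under $\tau$ are obtained by regluing with the sections $s'\gamma a$, for $\gamma\in A[[t]]$. The fibre of $\tau$ is therefore
$$A[[t]]\big/aA[[t]]a^{-1}\simeq\prod_\alpha k[t]/(t^{m\langle\alpha,\nu\rangle}).$$
The product runs over the roots of the unipotent radical of $A$. The isomorphism is given by the product of the root subgroups, ordered by their $\nu$-weights, as one sees by induction along the corresponding central series.

In these coordinates, $r$ induces on the fibres of $\tau$ the projection that forgets the roots of $U_P\cap U_Q$. Hence
$$(r,\tau)\colon\mathcal Z\longrightarrow\mathcal H^+\times_{\tau,\mathcal H^+,r}\mathcal Z$$
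is, smooth-locally on its target, a projection from an affine space of some fixed dimension $c$. It is thus acyclic, and $(r,\tau)_!\mathbb 1\simeq\mathbb 1\langle-c\rangle$. By base change,
$$r_!\mathbb 1\simeq\tau^*\,r_!\mathbb 1\,\langle-c\rangle .\tag{4.1}$$

*Step 3: vanishing.* The morphism $\pi$ is built from the vector bundle stacks (2.2), for finitely many representations $E$ of $K$ and for the bundles $F,F'$. Let $\mathcal V\subset\mathcal H$ be the open locus where $H^1$ of all these complexes $R\Gamma(C,E_F(-N))$ and $R\Gamma(C,E_{F'}(-N))$ vanishes. Over $\mathcal V$, every object descends along $\pi$, by the discussion after Definition 2.2. By (4.1), the object $r_!\mathbb 1$ descends over $\tau^{-1}(\mathcal V)$.

The weights $i$ of $\nu$ on each $E$ are positive. The morphism $\tau$ twists the corresponding summands of $E_F$ and $E_{F'}$ by $\mathcal O(mi\,x)$. So every geometric point of the original stack $\mathcal H$ lies in $\tau^{-1}(\mathcal V)$, once $x$ is chosen outside $D\cup N$ and $m$ is large. This proves the proposition. $\square$

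**Theorem 4.4 (Mackey formula).** *Under Assumption 2.1, the functor $\mathrm{CT}_Q\circ\mathrm{Eis}_P$ has a filtration indexed by $(W_Q\backslash W/W_P)\times\mathbb N$, with*
$$\mathrm{gr}_{w,n}\simeq \mathrm{Eis}_{Q_w}^{Q}\circ M^n_{P_w,Q_w}\circ \mathrm{CT}_{P_w}^{wPw^{-1}}\circ w_* .$$
*The filtration is finite after restriction to a connected component of $\mathcal X_P$ and a quasi-compact open substack of $\mathcal X_Q$.*

*Proof.* Let $\phi,\phi'$ be the projections from $\mathcal St_{P,Q}$ to $\mathcal X_P,\mathcal X_Q$. By base change,
$$\mathrm{CT}_Q\circ\mathrm{Eis}_P\simeq\phi'_!\,\phi^*\langle d_Q\rangle .$$
Theorem 3.4 gives a filtration whose graded pieces are the same expressions formed with the strata. The morphism $\mathrm{Bun}_P\to\mathrm{Bun}_G$ is of finite type on each connected component. So $\phi'$ is of finite type on the preimage of a component of $\mathcal X_P$, and the finiteness statement follows.

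To compute a graded piece, we may conjugate $P$ and assume that $w=1$. Let $u,u'$ be the projections from $\mathcal H^+$ to $\mathcal X_{P_1}^P$ and $\mathcal X_{Q_1}^Q$. Write $p,q$ and $p',q'$ for the two correspondences defined by these stacks. On $\mathcal Z$ we have $\phi=p\,u\,r$ and $\phi'=p'u'r$. The projection formula, Proposition 4.3 and base change give
$$\begin{aligned}
\mathrm{gr}_{1,n}(\mathcal F)
&\simeq p'_!\,u'_!\bigl(r_!\mathbb 1_{\mathcal Z^n}\otimes u^*p^*\mathcal F\bigr)\langle d_Q\rangle\\
&\simeq p'_!\,u'_!\bigl(\pi^*\mathcal K^n_{P_1,Q_1}\otimes u^*p^*\mathcal F\,\langle d_{P_1}-d_P\rangle\bigr)\\
&\simeq p'_!\,q'^*\,h'_!\bigl(\mathcal K^n_{P_1,Q_1}\otimes h^*q_\sharp\,p^*\mathcal F\bigr).
\end{aligned}$$
The last expression is $\mathrm{Eis}_{Q_1}^Q\circ M^n_{P_1,Q_1}\circ\mathrm{CT}_{P_1}^P(\mathcal F)$. $\square$

### 4.3 Composition of intertwining functors

Suppose that $P',P''\in\mathcal P(K)$ are adjacent and generate $R$. Then $Y_{P',P''}\simeq\mathrm BP'\times_{\mathrm BR}\mathrm BP''$. By (2.1),
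$$\mathcal Z_{P',P''}\simeq\bar{\mathcal Z}\times_{\mathcal X_R}\mathcal X_R^G,$$
where $\bar{\mathcal Z}\subset\mathcal X_{P'}^R\times_{\mathcal X_R}\mathcal X_{P''}^R$ is the open locus on which the two reductions are generically opposite. The morphism $z$ factors through a morphism $\bar z\colon\bar{\mathcal Z}\to\mathcal H_{P',P''}$. Since $\mathcal X_R^G\to\mathcal X_R$ is acyclic, we obtain
$$\mathcal K_{P',P''}\simeq\bar z_!\mathbb 1\,\langle d_{P''}-d_R\rangle .\tag{4.2}$$

**Proposition 4.5 (Composition).** *Let $(P,P',P'')$ be aligned, with $P',P''$ adjacent, and let $\chi$ be positive for $(P,P'')$. Then $\mathcal K^n_{P,P''}$ has a finite filtration with graded pieces*
$$\mathcal K^{n''}_{P',P''}\star\mathcal K^{n'}_{P,P'},\qquad n'+n''=n .$$

*Proof.* Consider the morphism
$$\tilde{\mathcal Z}=\mathcal Z_{P,P'}\times_{\mathcal X_{P'}^G}\mathcal Z_{P',P''}\longrightarrow\mathcal Z_{P,P''}.$$
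By Lemma 2.8, it adds the defects and composes the isomorphisms $\beta$. By Lemmas 2.7 and 3.3, it is a stratification by the value of $\deg_\eta F'$, where $\eta$ is a character of $K$ that is ample on $G/P'$.

Rationally, $\eta$ is the sum of a character of $L_R$ and a multiple of $\chi$. So $\deg_\eta F'-\deg_\eta F''$ is a fixed multiple of $n''$. The function $\deg_\eta F''$ is locally constant on $\mathcal Z_{P,P''}$. The loci $\tilde{\mathcal Z}^{n',n''}$ with $n'+n''=n$, suitably ordered, therefore stratify $\mathcal Z^n_{P,P''}$. It remains to compute their contributions.

We have $\tilde{\mathcal Z}\simeq\mathcal Z_{P,P'}\times_{\mathcal X_{P'}^R}\bar{\mathcal Z}$. Apply Definition 2.6 to the pair $(P,R)$. The roots of $U_{P'}\cap L_R$ form the set $\Phi(P',P'')$, so they are roots of $U_P$. The resulting pair of subgroups is therefore $(P,P')$.

By Proposition 4.3 and base change, the direct image of $\mathbb 1$ along
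$$\tilde{\mathcal Z}\longrightarrow\mathcal H_{P,P'}\times_{\mathcal X_{P'}}\bar{\mathcal Z}$$
is the pullback of $\mathcal K_{P,P'}\langle-d_R\rangle$. By (4.2) and the projection formula, its further direct image to $\mathcal H_{P,P''}$ is $(\mathcal K_{P',P''}\star\mathcal K_{P,P'})\langle-d_{P''}\rangle$. These identifications respect $n'$ and $n''$. $\square$

### 4.4 Cuspidal support

An object of $\mathcal D(\mathcal X_R)$ is *cuspidal* if it is annihilated by $\mathrm{CT}_P^R$ for all $P\subsetneq R$.

**Corollary 4.6.** *If $\mathcal F\in\mathcal D(\mathcal X_P)$ is cuspidal, then $\mathrm{CT}_Q\,\mathrm{Eis}_P\,\mathcal F=0$ unless $L_Q$ contains a $W$-conjugate of $L_P$.*

*Proof.* The piece $\mathrm{gr}_{w,n}(\mathcal F)$ vanishes unless $P_w=wPw^{-1}$, that is, unless $wL_Pw^{-1}\subset L_Q$. $\square$

Now let $N=0$. Assume that the right adjoint of $\mathrm{Eis}_P$ is $\mathrm{CT}_{P^-}$ up to a Tate twist, where $P^-$ is opposite to $P$. This is Braden's theorem for $\mathrm{Bun}_G$. See [DG, Theorem 1.2.3] for D-modules, and [KPS, Proposition A.1] for constructible sheaves in characteristic zero.

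For a Levi subgroup $L$, let $\mathcal C_L\subset\mathcal D(\mathrm{Bun}_G)$ be the subcategory generated under colimits by the objects $\mathrm{Eis}_P\mathcal F$, with $P\in\mathcal P(L)$ and $\mathcal F$ cuspidal. It depends only on the conjugacy class of $L$. The following argument is modelled on Gunningham's for Lie algebras [Gu].

**Theorem 4.7.** *Under this assumption, the categories $\mathcal C_L$ form a semi-orthogonal decomposition of $\mathcal D(\mathrm{Bun}_G)$, with $\mathrm{Hom}(\mathcal C_L,\mathcal C_{L'})=0$ unless $L$ contains a conjugate of $L'$.*

*Moreover, $\mathcal C_L$ is the category of modules over a monad on $\prod_{P\in\mathcal P(L)}\mathcal D(\mathrm{Bun}_L)_{\mathrm{cusp}}$. Up to a Tate twist, the $(P,Q)$-entry of this monad has a filtration with graded pieces $M^n_{wPw^{-1},Q^-}\circ w_*$, for $w\in N_G(L)/L$ and $n\ge0$.*

*Proof.* The functors $\mathrm{CT}$ preserve colimits. The orthogonality therefore follows from Corollary 4.6 by adjunction.

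Let $\mathcal D_{\ge r}$ consist of the objects annihilated by $\mathrm{CT}_Q$ whenever $L_Q$ has semisimple rank less than $r$. Let $\mathcal C_r$ be the sum of the mutually orthogonal categories $\mathcal C_L$ with $L$ of semisimple rank $r$. It is contained in $\mathcal D_{\ge r}$, by Corollary 4.6. By transitivity, $\mathrm{CT}_Q$ sends $\mathcal D_{\ge r}$ to cuspidal objects when $L_Q$ has semisimple rank $r$.

The inclusion of $\mathcal C_r$ has a right adjoint. For an object of $\mathcal D_{\ge r}$, let $\mathcal G\in\mathcal D_{\ge r}$ be the cone of the counit. If $L_Q$ has semisimple rank $r$, then $\mathrm{CT}_Q\mathcal G$ is cuspidal and right orthogonal to all cuspidal objects, so it vanishes. Thus $\mathcal G\in\mathcal D_{\ge r+1}$. Since $\mathcal D_{\ge r}=0$ for large $r$, we obtain the decomposition.

Finally, the right adjoint of $\bigoplus_P\mathrm{Eis}_P\colon\prod_P\mathcal D(\mathrm{Bun}_L)_{\mathrm{cusp}}\to\mathcal C_L$ is conservative and preserves colimits. It is therefore monadic, by the Barr–Beck–Lurie theorem. Theorem 4.4 describes the monad. $\square$

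## 5 The Gindikin–Karpelevich formula

In this section $N=0$, the field $k$ is finite or algebraically closed, and we use $\overline{\mathbb Q}_\ell$-sheaves. We fix a square root of the Tate twist, so that $\langle\frac12\rangle=(\frac12)[1]$. We have $\mathcal H_{P,P'}=\mathrm{Hk}_K$.

### 5.1 Geometric $L$-functions

Let $\mathrm{Gr}_K\to\mathrm{Div}$ be the fibre of $\mathrm{Hk}_K$ over the trivial bundle $F'$. It carries an action of the group scheme $L^+K$ of maps from the formal neighbourhood of $D$ to $K$. Equivariant complexes on $\mathrm{Gr}_K$ define complexes on $\mathrm{Hk}_K$, compatibly with convolution, and we use the same notation for both. A coweight $\theta$ and a point $x$ give the point $F=\mathcal O(-\theta x)$ of $\mathrm{Gr}_T$.

Fix a Borel subgroup $T\subset B_K\subset K$, with half-sum of positive roots $\rho_K$. Using the correspondence $\mathrm{Gr}_T\xleftarrow{q}\mathrm{Gr}_{B_K}\xrightarrow{p}\mathrm{Gr}_K$, put
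$$\mathrm{ct}=q_!\,p^*\langle-\deg_{\rho_K}F\rangle .$$

We use geometric Satake in the following form; see [MV], [Laf, Theorem 1.17] and [Xue, §3.2]. Representations $V_1,\dots,V_j$ of the dual group $\check K$ determine an equivariant complex $\mathrm{Sat}(V_1,\dots,V_j)$ on the Beilinson–Drinfeld Grassmannian over $C^j$, additively in each argument. It has these properties:

- If the $V_s$ are irreducible, then its shift by $[j]$ is a Tate twist of the intersection complex of the corresponding Schubert variety.
- Convolution concatenates the lists of representations.
- The functor $\mathrm{ct}$ corresponds to restriction to $\check T$.

The last two identifications are compatible with permutations of the arguments.

**Definition 5.1.** View $\chi$ as a central cocharacter of $\check K$. Let $V=\bigoplus_{r>0}V_r$ be a representation of $\check K$ with positive $\chi$-weights. For $\mathbf r=(r_1,\dots,r_j)$, let $a_{\mathbf r}$ be the base change to $\mathrm{Gr}_K$ of the finite morphism
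$$C^j\to\mathrm{Div},\qquad (x_s)\mapsto\textstyle\sum_s r_sx_s .$$
The symmetric group $S_j$ acts on
$$\mathcal T^j(V)=\bigoplus_{\mathbf r}(a_{\mathbf r})_*\,\mathrm{Sat}(V_{r_1},\dots,V_{r_j}).$$
Let $\mathcal T^{i,j}(V)$ be the summand of $\mathcal T^{i+j}(V)$ on which $S_i\times S_j$ acts by $\mathrm{sgn}\boxtimes\mathrm{triv}$. We put
$$\mathbb L(V)=\bigoplus_{i,j\ge0}\mathcal T^{i,j}(V)\,(i)[i],$$
and write $\mathbb L^n(V)$ for its part over divisors of degree $n$.

The functor $\mathsf H(\mathcal T^{i,j}(V))$ is the functor $\Lambda^i(\mathsf H)\circ\mathrm{Sym}^j(\mathsf H)$ of the introduction. The complex $\mathcal T^{i,j}(V)[i+j]$ is a semisimple perverse sheaf, being a summand of a finite direct image of intersection complexes. The properties of $\mathrm{Sat}$ give
$$\mathbb L(V\oplus V')\simeq\mathbb L(V)\star\mathbb L(V'),\qquad \mathrm{ct}\,\mathbb L(V)\simeq\mathbb L(V|_{\check T}).\tag{5.1}$$

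For $P,P'\in\mathcal P(K)$, let $\check{\mathfrak n}_{P,P'}=\check{\mathfrak u}_P\cap\check{\mathfrak u}_{P'}^-$. This is the $\check K$-submodule of $\check{\mathfrak g}$ with weights $\alpha^\vee$ for $\alpha\in\Phi(P,P')$. Put
$$\delta_{P,P'}=(g-1)\,|\Phi(P,P')|+\deg_{\rho_P}F-\deg_{\rho_{P'}}F',\qquad \mathcal N_{P,P'}=\mathcal K_{P,P'}\langle-\delta_{P,P'}\rangle .$$

**Theorem 5.2 (Gindikin–Karpelevich formula).** *Let $P,P'\in\mathcal P(K)$, and let $\chi$ be positive. For each $n$, the complex $\mathcal N^n_{P,P'}$ has a finite filtration with associated graded $\mathbb L^n(\check{\mathfrak n}_{P,P'})$. In particular, $M_{P,P'}$ has a filtration with associated graded*
$$\bigoplus_{i,j\ge0}\mathsf H\bigl(\mathcal T^{i,j}(\check{\mathfrak n}_{P,P'})\,(i)[i]\,\langle\delta_{P,P'}\rangle\bigr).$$

### 5.2 Proof of the formula

We first reduce to a special case. The function $\delta$ is additive along aligned triples, so Proposition 4.5 also holds for $\mathcal N$. By (5.1), it suffices to treat adjacent pairs.

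For an adjacent pair generating $R$, formula (4.2) identifies $\mathcal K_{P,P'}$ with the corresponding kernel for the group $L_R$. The two functions $\delta$ agree on its support, since $\deg_{\rho_R}F=\deg_{\rho_R}F'$ there. Hence:

> For a given $K$, it suffices to prove Theorem 5.2 for pairs of opposite maximal parabolic subgroups with Levi subgroup $K$.

**Lemma 5.3.** *Theorem 5.2 holds for a pair $(B,B')$ of Borel subgroups. Moreover, on $\mathrm{Gr}_T$, the perverse sheaves ${}^pH^j(\mathcal N^n_{B,B'})$ and ${}^pH^j(\mathbb L^n(\check{\mathfrak n}_{B,B'}))$ have the same class in the Grothendieck group, for all $j$ and $n$.*

*Proof.* For the first statement, we may assume that $G$ has semisimple rank one, that $B$ has the root $\alpha$, and that $B'=B^-$.

A $B^-$-bundle with $T$-bundle $F'$ is an extension $0\to\mathcal M\to\mathcal E\to\mathcal O\to0$, where $\mathcal M=\alpha(F')^{-1}$. A generically transverse $B$-reduction is a line subbundle $\mathcal O(-D_\alpha)\subset\mathcal E$ lifting the inclusion of $\mathcal O(-D_\alpha)$ in $\mathcal O$, for an effective divisor $D_\alpha$. A computation in $\mathrm{SL}_2$ gives
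$$F=F'(-\alpha^\vee D_\alpha),\qquad D=\langle\chi,\alpha^\vee\rangle D_\alpha .$$
An extension together with a lift is the same as an element
$$s\in\mathrm{Ext}^1(\mathcal O_{D_\alpha},\mathcal M)=H^0\bigl(D_\alpha,\mathcal M(D_\alpha)|_{D_\alpha}\bigr).$$
The lift is a subbundle exactly when $s$ has no zero on $D_\alpha$. So the locus $\deg D_\alpha=m$ in $\mathcal Z_{B,B^-}$ is an open substack of a vector bundle $\mathbb E$ of rank $m$ over $\mathrm{Bun}_T\times\mathrm{Div}^m$.

Let $\mathbb E_i\to\mathbb E$ be the finite morphism that classifies decompositions $D_\alpha=D_1+D_2$ with $\deg D_1=i$ and $s|_{D_1}=0$. The stack $\mathbb E_i$ is a vector bundle of rank $j=m-i$ over $\mathrm{Bun}_T\times\mathrm{Div}^i\times\mathrm{Div}^j$.

Let $\mathcal G$ be the direct image of $\mathbb 1$ from $\mathbb E_1$ to $\mathbb E$. Its stalk at $s$ is the space of functions on the set of zeros of $s$. So the Koszul complex
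$$\mathbb 1\to\mathcal G\to\Lambda^2\mathcal G\to\cdots$$
resolves the extension by zero of $\mathbb 1$ from $\mathcal Z_{B,B^-}$.

Let $\varepsilon_i$ be the sign part of the direct image of $\mathbb 1$ along $C^i\to\mathrm{Div}^i$. Then $\Lambda^i\mathcal G$ is the direct image of $\varepsilon_i$ from $\mathbb E_i$. Indeed, both are the sign part of the direct image from the space of $i$-tuples of distinct zeros of $s$.

It follows that $z_!\mathbb 1$ has graded pieces $\mathcal T^{i,j}(\check{\mathfrak n}_{B,B^-})[-i]\langle-j\rangle$. Since $d_{B^-}-\delta_{B,B^-}=m=i+j$, the pieces of $\mathcal N_{B,B^-}$ are $\mathcal T^{i,j}(\check{\mathfrak n}_{B,B^-})(i)[i]$. This proves the first statement.

For the second statement, return to general $G,B,B'$. The filtration just obtained from Proposition 4.5 is defined over any finitely generated subfield $k_0\subset k$ over which $C$ is defined. We work over $k_0$.

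On $\mathrm{Gr}_T$, each graded piece has the form $\mathcal A(i)[-j]$. Here $\mathcal A$ is a summand of the direct image of $\mathbb 1[i+j]$ under a finite morphism from $C^{i+j}$. A simple constituent of $\mathcal A(i)$ has support of dimension $i+j$. Generically on its support, it is a local system with finite monodromy twisted by $(i)$.

The cyclotomic character has infinite order on every finitely generated field. So such a constituent determines $i$, and therefore $j$. Pieces in different perverse degrees thus have no common constituent, and all connecting maps in perverse cohomology vanish. The second statement follows over $k_0$, and then over $k$. $\square$

**Lemma 5.4.** *On bounded constructible equivariant complexes on $\mathrm{Gr}_K$, the functor $\mathrm{ct}$ is perverse $t$-exact and is injective on Grothendieck groups.*

*Proof.* A complex lies in ${}^pD^{\le0}$ if and only if, for every point $y\in\mathrm{Div}$, its restriction to the geometric fibre over $y$ lies in ${}^pD^{\le-\dim\overline{\{y\}}}$. The functor $\mathrm{ct}$ commutes with restriction to fibres, and is $t$-exact on them [MV, Theorem 3.5]. So it is right $t$-exact. By Braden's theorem [Br, Ri], its Verdier dual is the same functor for the opposite Borel subgroup. So it is also left $t$-exact.

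In a geometric fibre, each $L^+K$-orbit contains exactly one point $\theta=(\theta_x)_{x\in D}$ of $\mathrm{Gr}_T$ with all $\theta_x$ dominant. This orbit has dimension $e(\theta)=\sum_x2\langle\rho_K,\theta_x\rangle$, and its stabilizers are connected. By noetherian induction, a class $\xi$ in the Grothendieck group is zero if its stalks at all dominant scheme-theoretic points of $\mathrm{Gr}_T$ vanish as virtual Galois representations.

Suppose $\xi\ne0$, and choose a dominant point $\theta$ with $\xi_\theta\neq0$ and $e(\theta)$ maximal. The fibre of $\mathrm{Gr}_{B_K}$ over $\theta$ meets the orbit of a dominant $\theta'$ only if $\theta\le\theta'$. It meets the orbit of $\theta$ itself in an affine space [MV, §3]. The orbits with $\theta'>\theta$ have larger dimension, so they do not contribute. Hence $\mathrm{ct}(\xi)_\theta$ is a shift and twist of $\xi_\theta$, and is non-zero. $\square$

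*Proof of Theorem 5.2.* We may assume that $P$ is maximal and that $P'=P^-$.

Let $Z_0\to\mathrm{Gr}_K$ be the fibre of $\mathcal Z_{P,P^-}\to\mathrm{Hk}_K$ over the trivial bundle $F'$. This is the open Zastava space of [BFGM]. Outside $D$, the curve maps to $Y^\circ_{P,P^-}=\mathrm BK$, and this map is determined by $F'$. By Beauville–Laszlo gluing, $L^+K$ therefore acts on $Z_0$, and $\mathcal Z_{P,P^-}\to\mathrm{Hk}_K$ is the base change of $L^+K\backslash Z_0\to L^+K\backslash\mathrm{Gr}_K$.

The twist
$$d_{P^-}-\delta_{P,P^-}=\deg_{\rho_P}F'-\deg_{\rho_P}F$$
depends only on the modification. So $\mathcal N^n_{P,P^-}$ comes from an equivariant complex on $\mathrm{Gr}_K$. This complex is bounded and constructible: as $P$ is maximal, $n$ determines the component of $\mathrm{Bun}_K$ containing $F$, so $Z_0^n$ is an algebraic space of finite type.

Put $B=B_KU_P$ and $B'=B_KU_{P^-}$. Then $\Phi(B,B')=\Phi(P,P^-)$, and $f_{B,B'}$ is the restriction of $f_{P,P^-}$.

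A point of $Z_0\times_{\mathrm{Gr}_K}\mathrm{Gr}_{B_K}$ is a point of $Z_0$ together with a $B_K$-reduction of $F$ that agrees outside $D$ with the standard reduction of $F'$. The two reductions give a $B$-bundle and a $B'$-bundle. The resulting map to $B'\backslash G/B$ lands in $Y^\circ_{B,B'}$ outside $D$. It lands in $Y_{B,B'}$ everywhere, because the complement of $D$ is schematically dense. This construction is reversible. It identifies $Z_0\times_{\mathrm{Gr}_K}\mathrm{Gr}_{B_K}$ with the fibre of
$$\mathcal Z_{B,B'}\longrightarrow\mathcal X_{B'}^{P^-}=\mathrm{Bun}_{B_K}$$
over the trivial bundle.

Applied to the pair $(B,P^-)$, Definition 2.6 produces the pair $(B,B')$. We may therefore restrict the isomorphism of Proposition 4.3 to this fibre. It says that the direct image of $\mathbb 1$ to $\mathrm{Gr}_T$ is $\mathcal K_{B,B'}\langle-d_{P^-}\rangle$. By base change, $q_!p^*\mathcal K_{P,P^-}\simeq\mathcal K_{B,B'}$ on $\mathrm{Gr}_T$. Since $\rho_B=\rho_P+\rho_K$, this gives
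$$\mathrm{ct}\,\mathcal N_{P,P^-}\simeq\mathcal N_{B,B'} .$$

Write $\check{\mathfrak n}=\check{\mathfrak n}_{P,P^-}$, so that $\check{\mathfrak n}|_{\check T}=\check{\mathfrak n}_{B,B'}$. By the $t$-exactness of $\mathrm{ct}$, Lemma 5.3 and (5.1), we have
$$\mathrm{ct}\,\bigl[{}^pH^j(\mathcal N^n_{P,P^-})\bigr]=\bigl[{}^pH^j(\mathcal N^n_{B,B'})\bigr]=\mathrm{ct}\,\bigl[{}^pH^j(\mathbb L^n(\check{\mathfrak n}))\bigr].$$
By the injectivity in Lemma 5.4, the perverse sheaves ${}^pH^j(\mathcal N^n_{P,P^-})$ and ${}^pH^j(\mathbb L^n(\check{\mathfrak n}))$ have the same composition factors.

The complex $\mathbb L^n(\check{\mathfrak n})$ is a direct sum of shifted simple perverse sheaves. Refining the perverse filtration of $\mathcal N^n_{P,P^-}$ by composition series therefore gives a finite filtration with associated graded $\mathbb L^n(\check{\mathfrak n})$. $\square$

## 6 Examples

In these examples $N=0$.

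**Example 6.1 (Semistable bundles).** Restrict Theorem 4.4 to semistable $L_P$- and $L_Q$-bundles whose slopes both equal the central slope $d$ of the $G$-bundle. After conjugation, take $w=1$. Semistability gives
$$\deg_{\mu^*}F\le\langle\mu^*,d\rangle=\deg_{\mu^*}F',\qquad \deg_{\lambda^*}F'\le\langle\lambda^*,d\rangle=\deg_{\lambda^*}F .$$
Adding these inequalities gives $n\le0$. So only $n=0$ occurs, and both inequalities are equalities.

Since $\mathcal Z^0_{P_1,Q_1}=\mathrm{Bun}_J$, the functor $M^0$ is a Tate twist. Suppose that $F$ also has slope $d$. With the unnormalized restriction functors of [BH], the total twist is then
$$\bigl\langle(1-g)\dim(U_P\cap U_Q)\bigr\rangle,$$
in agreement with [BH, §5.2].

**Example 6.2 (Rank two).** Let $G=\mathrm{GL}_2$ and $P=Q=B$. The closed double coset contributes the identity functor of $\mathcal D(\mathrm{Bun}_T)$. The open double coset contributes one piece for every $m\geq0$. After exchanging the two line bundles, this piece integrates over the modifications $(\mathcal L_1(D),\mathcal L_2(-D))$ with $\deg D=m$.

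These pieces change the degree of the $T$-bundle. This is why the formula on the whole stack needs infinitely many terms, and why Tate twists alone cannot describe them.

**Example 6.3 (Hecke eigensheaves).** In the setting of §5, let $\mathcal F\langle\deg_{\rho_P}\rangle$ be a Hecke eigensheaf on $\mathrm{Bun}_K$ with eigenvalue $\sigma$. Put $\check{\mathfrak n}=\check{\mathfrak n}_{P,P'}$ and $H=R\Gamma(C_{\bar k},\check{\mathfrak n}_\sigma)$. By Theorem 5.2, the object $M_{P,P'}(\mathcal F)\langle\deg_{\rho_{P'}}\rangle$ has a filtration with associated graded
$$\mathrm{Sym}\bigl(H\oplus H(1)[1]\bigr)\otimes\mathcal F\,\bigl\langle\deg_{\rho_P}+(g-1)\dim\check{\mathfrak n}\bigr\rangle .$$
Over $\mathbb F_q$, record the degree $n$ by a factor $q^{-ns}$, and use the same grading to define the $L$-function. The trace of Frobenius on the scalar factor is then
$$q^{(1-g)\dim\check{\mathfrak n}}\,\frac{L(s,\check{\mathfrak n}_\sigma)}{L(s+1,\check{\mathfrak n}_\sigma)},$$
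where $s+1$ indicates that each Frobenius eigenvalue on $H$ is divided by $q$. This is Langlands' formula.
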